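# Kilosecond Nuclear Spin Dephasing Time Predicted for ²³Na⁴⁰K Molecules in a Kramers Doublet with Zero Magnetic Moment

Claude

*Autonomous unpublished manuscript*

**Nuclear spins of ultracold polar molecules are natural storage qubits [1,2]. Their measured coherence time has risen from 0.7 s in ²³Na⁴⁰K [3] to more than 5.6 s in RbCs, where a magic magnetic field and a magic polarisation angle each cancel one source of dephasing [4]. Here, I show theoretically that ²³Na⁴⁰K has a qubit that needs no magic angle and no bias field. At zero magnetic field, time reversal forbids any differential shift from static electric fields or linearly polarised light, to all orders. An electric field of about 232 V/cm then cancels all three components of the qubit's magnetic moment, leaving a Zeeman splitting that is cubic in the field. Within the standard hyperfine model, I prove an explicit bound on the residual splitting. For quasi-static noise it gives $T_2^*>10^3$ s in stray fields of 2 mG, the noise level of the original experiment, and $T_2^*>5\times10^4$ s at 0.1 mG. These are predictions for dephasing. No measurement is reported, and trap loss remains a separate limit.**

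Park *et al.* observed $T_2^*=0.7(3)$ s between two nuclear spin states of ²³Na⁴⁰K [3]. They traced the limit to magnetic fluctuations of ±2 mG and to a differential light shift of 50(10) mHz/(kW/cm²). Gregory *et al.* explained such light shifts by the nuclear quadrupole interaction [4]. In RbCs they equalised the magnetic moments of two states at 154.5 G and set the trap polarisation to 54.7°, obtaining $T_2^*>5.6$ s. A related approach gave 3.3(6) s for NaRb in a lattice [5]. A 2026 review still quotes these as the benchmarks for nuclear spins [6], and a rotational coherence of 15(6) s has been measured in magic-wavelength tweezers [7]. At the magic angle, however, the light shift crosses zero at its full slope, so the qubit remains sensitive to the polarisation at first order.

Several ingredients of the present approach are known. Löw *et al.* used time-reversed rotational states $\pm M$ as a molecular qubit insensitive to electric fields, with magnetic fields left to break the protection [8]. Anderegg *et al.* tuned the $g$-factor of an $M=\pm1$ pair in CaOH through zero with an electric field [9]. In semiconductors, a hole-spin Kramers qubit without Zeeman splitting [10] and sweet spots of quadrupolar nuclei [11] have been proposed. Noiseless subsystems [12] and spin codes built from symmetry groups [13] are also established. What is new here is a nuclear spin doublet of an existing ultracold molecule that combines exact electric protection with a vanishing $g$-tensor, together with a non-asymptotic bound on its dephasing.

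Consider the singlet rovibrational ground state, with $I_{\rm Na}=3/2$ and $I_{\rm K}=4$. Energies are given as frequencies. Projecting the molecular Hamiltonian [14,15] onto the lowest rotor state gives

$$
H=c_4\,\mathbf I_{\rm Na}\!\cdot\!\mathbf I_{\rm K}+2\sum_{k}q_k\,\mathbf I_k\!\cdot\!\mathsf S\!\cdot\!\mathbf I_k-\gamma\,\mathbf B\!\cdot\!\boldsymbol\mu,\qquad \boldsymbol\mu=g_{\rm Na}\mathbf I_{\rm Na}+g_{\rm K}\mathbf I_{\rm K}. \tag{1}
$$

Here $\gamma=\mu_N/h=762.26$ Hz/G and $q_k=(eqQ)_k/[4I_k(2I_k-1)]$. From Ref. [14] I take $c_4=-409$ Hz, $g_{\rm Na}=1.477$, $g_{\rm K}=-0.324$, $q_{\rm K}=8.027$ kHz and $\kappa=-q_{\rm Na}/q_{\rm K}=1.94$.

Electric fields and trap light enter only through the alignment tensor $\mathsf S_{ij}=\langle 3n_in_j-\delta_{ij}\rangle/2$ of the molecular axis $\mathbf n$. In its principal frame,

$$
\mathsf S={\rm diag}\left(\tfrac{r-s}{2},\,\tfrac{-r-s}{2},\,s\right).
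$$

A dc field along $z$ sets $s>0$. Light polarised at an angle $\beta$ to that field changes $s$ slightly and adds a small asymmetry $\rho=|r|/s$ (see Methods).

The qubit is the pair of states with total spin projection $M=\pm5/2$ that connects to total spin $F=9/2$ as $s\to0$. Because the total spin is half-integer, the two states are Kramers partners. At $\mathbf B=0$ they are degenerate for every static electric field and every intensity and direction of linear polarisation. This holds for the full molecular Hamiltonian, whatever the microscopic origin of the light shift. If the dc field lies along $z$ and each beam is polarised along $x$, $y$ or $z$, the protection extends to arbitrary time dependence of their amplitudes and to the motion of the molecule in the trap (see Methods).

A Kramers doublet normally has a linear Zeeman splitting. For $r=0$, the transverse components of $\boldsymbol\mu$ change $M$ by one and cannot connect $M=\pm5/2$. Only the longitudinal moment $\mu_\parallel=\langle\mu_z\rangle_{M=5/2}$ remains.

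The two nuclei have $g$-factors of opposite sign, and in $F=9/2$ they almost cancel:

$$
g_F=\tfrac{17}{99}g_{\rm Na}+\tfrac{82}{99}g_{\rm K}=-0.0147 .
$$

Thus $\mu_\parallel=-0.037$ at $s=0$. Strong alignment decouples the nuclei and takes the state to $|m_{\rm Na},m_{\rm K}\rangle=|1/2,2\rangle$, for which $\mu_\parallel=+0.09$. This limit holds for any $0<\kappa<6$, so the sign change does not depend on precise hyperfine constants. The zero occurs at

$$
s_*=7.04\times10^{-4},\qquad E_*\approx232\ {\rm V/cm}. \tag{2}
$$

There the whole vector $\boldsymbol\mu$ vanishes within the doublet. The nearest other levels lie 47 Hz below and 71 Hz above it, so the electric field supplies the quantisation axis.

The main result controls the departures from this operating point. Let $\delta=s/s_*-1$. Suppose that $|\delta|\le10^{-2}$, $\rho\le6\times10^{-3}$ and $B\le2$ mG, with $\mathbf B$ in any direction. Then the splitting $\nu$ of the doublet under Eq. (1) satisfies

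$$
\boxed{\ \frac{\nu}{\rm Hz}\le0.055\,|\delta|\,|B_z|+1.4\times10^{-5}\,B^3+12\,\rho^2B\ } \tag{3}
$$

with magnetic fields in mG. The proof includes every order of perturbation theory (see Methods). No perturbation splits the qubit at first order, and only the product $\delta B_z$ does so at second order.

To obtain $T_2^*$, let the fields be constant during each Ramsey sequence. They may vary between molecules and between runs with any distribution, subject to fixed bounds. If Eq. (3) gives $\nu\le\nu_{\max}$, the contrast stays above $1/e$ for at least

$$
T_2^*\ge0.19/\nu_{\max}. \tag{4}
$$

Table I evaluates this bound for a 1064 nm trap of $5.0\pm0.5$ kW/cm², at the low end of the intensity range in Ref. [3].

**Table I. Guaranteed dephasing times.** The bounds on $B$ and $E$ include static offsets. The optimal $E$ allows for the mean alignment by the light.

| Total $B$ | Error in $E$ | Polarisation | Bounds on $\lvert\delta\rvert$, $\rho$ | $\nu_{\max}$ (Hz) | $T_2^*$ exceeds |
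|---|---|---|---|---|---|
| ≤ 2 mG | ±15 mV/cm | $\beta\le20^\circ$ | $5\times10^{-4}$, $7\times10^{-4}$ | $1.8\times10^{-4}$ | $1.0\times10^3$ s |
| ≤ 2 mG | ±1 V/cm | any $\beta$ | $10^{-2}$, $6\times10^{-3}$ | $2.1\times10^{-3}$ | 90 s |
| ≤ 0.1 mG | ±15 mV/cm | $\beta\le20^\circ$ | $5\times10^{-4}$, $7\times10^{-4}$ | $3.4\times10^{-6}$ | $5.5\times10^4$ s |
| ≤ 0.1 mG | ±1 V/cm | any $\beta$ | $10^{-2}$, $6\times10^{-3}$ | $9.9\times10^{-5}$ | $1.9\times10^3$ s |

The first row exceeds the value of Ref. [3] more than a thousandfold, and every row exceeds the measured times quoted above.

The magic-angle scheme can be compared under the same intensity spread. The RbCs light shift is $1.02\,P_2(\cos\beta)$ Hz/(kW/cm²) [4]. Matching the first row would require its polarisation to stay within 0.014° of the magic angle, whereas any fixed angle up to 20° suffices here. The RbCs qubit does tolerate larger magnetic noise: Ref. [4] estimates a limit of $2\times10^3$ s from 35 mG alone. That figure excludes light shifts, while Eq. (3) covers magnetic, electric and optical perturbations together.

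Three qualifications apply.

1. The constants in Eqs. (2) and (3) refer to Eq. (1) with the stated parameters. The measured inputs leave $E_*$ uncertain by several per cent, so it must be located experimentally.
2. Equation (4) does not cover fast noise. Noise at the gap frequencies drives leakage, which is estimated in Methods.
3. Equation (4) describes the molecules that survive. Their lifetime was 1.9 s in Ref. [3] and 9 s in the lattice of Ref. [5]. Storage for $10^3$ s would require far lower loss than this.

The doublet can be reached from the usual experimental conditions. For $\mathbf B\parallel\mathbf E$, each block of fixed $M$ is tridiagonal with nonzero off-diagonal entries, so its levels never cross. An adiabatic ramp from 85.6 G to zero therefore maps $|1/2,2\rangle$ and $|1/2,-3\rangle$ onto the qubit. A superposition of these states can in principle be built from two-photon microwave steps [14]; I have not analysed the fidelity of that sequence. The central prediction can be tested with present lifetimes. The linear Zeeman coefficient, $\nu/B_z\approx51\,\delta$ Hz/G, should pass through zero at $E_*$, and at $B=0$ the Ramsey phase should be independent of the trap intensity.

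The mechanism also applies to ⁴⁰K⁸⁷Rb, whose $M=\pm9/2$ doublet loses its magnetic moment near 1.1 kV/cm (see Methods). In both fermionic molecules, a moderate electric field thus offers a storage qubit whose trap polarisation can be chosen to suit rotational gates.

## Methods

### Alignment and accuracy of the spin Hamiltonian

The quadrupole interaction is $H_Q=\sum_kq_k[3(\mathbf I_k\cdot\mathbf n)^2-\mathbf I_k^2]$. Its average over the rotor state is the second term of Eq. (1). Up to a constant, this term equals $\sum_kq_k[3sI_{kz}^2+r(I_{kx}^2-I_{ky}^2)]$.

Let $\eta=dE/hB_{\rm rot}$, with $d=2.72$ D and $B_{\rm rot}=2.8217$ GHz [14]. The dc field admixes $J=1$ and $J=2$ with amplitudes $\eta/2\sqrt3$ and $\eta^2/18\sqrt5$. The alignment along the field is then $s_E=\eta^2/30+\eta^2/45=\eta^2/18$.

Light of intensity $\mathcal I$ adds the potential $-\frac23\Delta\alpha\,\mathcal I\,P_2(\mathbf n\cdot\boldsymbol\epsilon)$. It aligns the molecule along the polarisation $\boldsymbol\epsilon$ by $s_L=2\Delta\alpha\,\mathcal I/45B_{\rm rot}$. With $\Delta\alpha=30.55$ kHz/(kW/cm²) [16], this is $4.81\times10^{-7}$ per kW/cm². For the qubit of Ref. [3], the implied shift has magnitude $21q_{\rm K}s_L|P_2(\cos\beta)|$, or $81|P_2(\cos\beta)|$ mHz/(kW/cm²), comparable to the measured value.

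To leading order the two alignments add, so $\mathsf S$ is the traceless part of $\frac32(s_E\,\mathbf e\mathbf e+s_L\,\boldsymbol\epsilon\boldsymbol\epsilon)$, where $\mathbf e=\mathbf E/E$. The matrix in brackets has one zero eigenvalue. The other two have product $s_Es_L\sin^2\beta$, and the larger is at least $s_E$. Hence

$$
|r|\le\tfrac32s_L\sin^2\beta,\qquad |\Delta s|\le|\Delta s_E|+|\Delta s_L| ,
$$

where the second inequality applies to changes at fixed $\beta$. For the trap of Table I, $\rho\le5.7\times10^{-3}\sin^2\beta$. The intensity spread contributes $3.4\times10^{-4}$ to $|\delta|$, and the electric field contributes $2|\Delta E|/E$.

Equation (1) omits the tensor spin-spin coupling, of order $12s|c_3|\approx0.4$ Hz [15], and second-order quadrupole terms, whose spin-dependent part is of order 1 Hz or less. Both respect time reversal and axial symmetry. They therefore displace the zero without removing it, by an estimated 1% or less, since the retained quadrupole term is of order $10^2$ Hz.

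Residual ellipticity is also outside Eq. (1). It adds a vector light shift along the beam direction. For beams perpendicular to $\mathbf E$, this has no matrix elements within the doublet.

### Protection by symmetry

Time reversal $\Theta$ obeys $\Theta^2=-1$ for half-integer spin. At $\mathbf B=0$ it commutes with the molecular Hamiltonian, including the dc Stark term and the cycle-averaged shift of linearly polarised light. Every level is then doubly degenerate. I will also use the standard corollary that a Hermitian operator commuting with $\Theta$ is a multiple of the identity on a Kramers doublet.

For the time-dependent statement, define the internal reflections $X=\Pi e^{-i\pi F_x}$ and $Y=\Pi e^{-i\pi F_y}$. Here $\Pi$ is parity, and $\mathbf F$ includes the rotation. Half-integer spin gives $X^2=Y^2=-1$ and $XY=-YX$.

These operators generate the full algebra of $2\times2$ matrices. The state space therefore factorises as $\mathbb C^2\otimes\mathcal K$, and every operator commuting with $X$ and $Y$ acts on $\mathcal K$ alone. The doublet is an invariant two-dimensional subspace, so it has the form $\mathbb C^2\otimes|k\rangle$.

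The field-free Hamiltonian commutes with $X$ and $Y$. So do the dipole component $d_z$ and the polarisability components $\alpha_{xx}$, $\alpha_{yy}$ and $\alpha_{zz}$. Their coefficients may depend on time and on the molecule's position. Provided differently polarised beams do not interfere, the evolution is exactly the identity on $\mathbb C^2$.

### Locating the zero of the magnetic moment

From here on, energies are in units of $|c_4|$. With $x=3q_{\rm K}s/|c_4|$, the axial Hamiltonian is

$$
H_0=-\mathbf I_{\rm Na}\!\cdot\!\mathbf I_{\rm K}+xw,\qquad w=m_{\rm K}^2-\kappa m_{\rm Na}^2\in[-4.365,\,15.515].
$$

At $x=0$, the levels $F=11/2,\,9/2,\,7/2,\,5/2$ lie at $-6,\,-1/2,\,4,\,15/2$.

In each block of fixed $M$, order the basis by decreasing $m_{\rm Na}$. The diagonal entries are $-m_{\rm Na}m_{\rm K}+xw$. The element connecting $(m_{\rm Na},m_{\rm K})$ to $(m_{\rm Na}-1,m_{\rm K}+1)$ is

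$$
-\tfrac12\sqrt{[\tfrac{15}{4}-m_{\rm Na}(m_{\rm Na}-1)]\,[20-m_{\rm K}(m_{\rm K}+1)]}.
$$

The $F=9/2$ state $\varphi_M$ is the second-lowest eigenvector of its block, with eigenvalue $\lambda_M$.

For $M=5/2$, the squared off-diagonal entries are $27/2$, $14$ and $6$, and the diagonal is

$$
(d_1,\dots,d_4)=(-1.5,\,-1,\,1.5,\,6)+x\,(-3.365,\,3.515,\,8.515,\,11.635).
$$

The eigenvalue $\lambda=\lambda_{5/2}$ solves

$$
\Big(d_2-\lambda-\frac{27/2}{d_1-\lambda}\Big)\Big(d_3-\lambda-\frac{6}{d_4-\lambda}\Big)=14 .
$$

Write $\bar m=\langle m_{\rm Na}\rangle$. Then $\mu_\parallel=1.801\,\bar m-0.81$, which vanishes at $\bar m=0.449750$. The following solutions bracket this value and can be checked by substitution.

| $x$ | $\lambda$ | Squared components of $\varphi_{5/2}$ | $\bar m$ |
|---|---|---|---|
| 0.041 | −0.384589 | 0.473826, 0.055138, 0.417793, 0.053242 | 0.449547 |
| 0.042 | −0.381813 | 0.473702, 0.055665, 0.417558, 0.053075 | 0.449994 |

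The mean slope is $0.447\pm0.002$. To bound the local slope, note that Weyl's inequality separates $\lambda$ from every level with $F\ne9/2$ by more than 4.19 on this interval. Within the block, $w$ has range 15 and $m_{\rm Na}$ has range 3.

Let $G$ be the reduced resolvent. Differentiating the eigenvalue equation gives $\varphi'=Gw\varphi$, so $\|\varphi'\|\le7.5/4.1$. The part of $\varphi''$ orthogonal to $\varphi$ is $2G(w-\lambda')\varphi'$, with norm at most $30\|\varphi'\|/4.1$. With $\tilde m=m_{\rm Na}-\bar m$, we have $\|\tilde m\varphi\|\le1.5$ and $\|\tilde m\|\le3$, so

$$
|\bar m''|=2\,\big|\langle\varphi''|\tilde m|\varphi\rangle+\langle\varphi'|\tilde m|\varphi'\rangle\big|<61 .
$$

The local slope thus differs from its mean by less than 0.031, and $0.414\le\bar m'\le0.480$. There is exactly one zero in the interval, with $0.04142<x_*<0.0415$. Interpolation gives $x_*\approx0.04145$ and Eq. (2). For $|\delta|\le10^{-2}$, $x$ stays in the interval, and

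$$
|\mu_\parallel|\le1.801\times0.48\times0.0415\,|\delta|<0.036\,|\delta| . \tag{5}
$$

### Gaps and matrix elements

At $x_0=0.04145$, the blocks give the following values.

| $M$ | $\lambda_M$ | $\varphi_M$ |
|---|---|---|
| 1/2 | −0.55402 | not needed |
| 3/2 | −0.49751 | (0.67979, 0.05557, −0.62031, −0.38732) |
| 5/2 | −0.38334 | (0.68831, −0.23532, −0.64629, −0.23058) |
| 7/2 | −0.20936 | (0.63412, −0.54907, −0.54444) |
| 9/2 | +0.02717 | not needed |

Let $P$ project onto the doublet. Let $N$ project onto the other eight $F=9/2$ states ("near"), and $L$ onto the remaining 26 states ("far").

On the interval, $|x-x_0|\le5.5\times10^{-4}$, so level differences change by at most $19.88\,|x-x_0|<0.011$. Every real $z$ with $|z-\lambda|\le0.003$ therefore lies at least 0.1 from the near levels and at least 4.1 from the far levels.

Let $\Phi(x)$ be the isometry with columns $\varphi_M$. For $0\le x\le0.042$, the range of $w$ in any block is at most 15.88. The gap within the block is therefore at least $4.5-15.88x>3.83$, and $\|\varphi_M'\|\le7.94/3.83<2.1$. Different blocks are orthogonal, so

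$$
\|\Phi(x)-\Phi(\tilde x)\|\le2.1\,|x-\tilde x| . \tag{6}
$$

Let $\mu_b$ be the component of $\boldsymbol\mu$ along any unit vector $\mathbf b$. Its norm is less than 3.52.

At $x=0$, rotational invariance allows $\mathbf b$ to be taken along $z$. The Wigner–Eckart theorem gives

$$
\|\Phi^\dagger\mu_b\Phi\|=\tfrac92|g_F|<0.067,\qquad \langle m_{\rm Na}^2\rangle=\tfrac54-\tfrac{5}{396}\big(3M^2-\tfrac{99}{4}\big)<1.554 .
$$

Hence $\|\mu_b\Phi(0)\|^2\le0.067^2+1.801^2\times1.554<2.25^2$. By Eq. (6), $\Phi$ moves by less than 0.089, so on the interval

$$
\begin{aligned}
\|\mu_b\Phi\|&\le2.25+3.52(0.089)<2.57,\\
\|\Phi^\dagger\mu_b\Phi\|&\le0.067+4.5(0.089)+3.52(0.089)^2<0.5 .
\end{aligned}\tag{7}
$$

The doublet itself satisfies sharper bounds. At $x_0$, $\|\mu_z\varphi_{5/2}\|^2=3.573$, and

$$
\begin{aligned}
\mu_+\varphi_{5/2}&=(-1.5482,\,-1.6239,\,0.0024),\\
\mu_-\varphi_{5/2}&=(-0.9973,\,2.0843,\,0.0884,\,-1.4421).
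\end{aligned}
$$

The overlaps of these vectors with $\varphi_{7/2}$ and $\varphi_{3/2}$ are $-0.0914$ and $-0.0584$, respectively. Both $\mu_b^2$ and $\mu_bN\mu_b$ commute with $\Theta$, so

$$
\|\mu_bP\|^2=3.573\,b_z^2+3.115\,b_\perp^2,\qquad \|N\mu_bP\|=0.0542\,b_\perp .
$$

Between $x_0$ and any point of the interval, $\Phi$ moves by less than $1.16\times10^{-3}$. These two norms then change by less than 0.005 and 0.006, which gives

$$
\|\mu_bP\|<1.90,\qquad \|N\mu_bP\|<0.061 . \tag{8}
$$

### Bounding the splitting

Write $H=H_0+V$ with $V=V_B+V_r$. The Zeeman term is $V_B=-u\mu_b$, where $u=\gamma B/|c_4|\le3.73\times10^{-3}$. The asymmetric term obeys

$$
\|V_r\|\le\tfrac13\rho x\,(16+2\kappa)\le v\equiv0.28\rho\le1.68\times10^{-3}.
$$

Put $Q=L+N$ and $G=Q(z-H_0)^{-1}$. The Schur complement on the doublet is

$$
\Sigma(z)=PVP+PVQ\,(z-QHQ)^{-1}QVP=\sum_{n\ge1}PV(GV)^{n-1}P .
$$

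Factor $G=D\,{\rm sgn}(G)\,D$ with $D=|G|^{1/2}$, and resolve each factor into far and near blocks. By Eqs. (7) and (8), the block norms of $DV_BP$ and $DV_BD$ are at most $u\,\mathbf a$ and $u\,\mathsf K$. Those of $DV_rP$ and $DV_rD$ are at most $v\,\mathbf f$ and $v\,\mathbf f\mathbf f^T$. Here

$$
\mathbf a=\begin{pmatrix}0.94\\0.193\end{pmatrix},\qquad
\mathsf K=\begin{pmatrix}0.86&4.02\\4.02&5\end{pmatrix},\qquad
\mathbf f=\begin{pmatrix}0.494\\3.163\end{pmatrix}.
$$

For example, the off-diagonal entry of $\mathsf K$ bounds $2.57/\sqrt{4.1\times0.1}$. Taking overall norms,

$$
\|DVP\|\le A\equiv0.96u+3.21v,\qquad \|DVD\|\le k\equiv7.46u+10.25v<0.046 .
$$

The series therefore converges for $|z-\lambda|\le0.003$. On this range, $\|\Sigma\|\le u|\mu_\parallel|+A^2/(1-k)<10^{-4}$.

The eigenvalues $\sigma_-(z)\le\sigma_+(z)$ of $\Sigma$ are non-increasing, because $\Sigma'(z)\le0$. Each equation $z-\lambda=\sigma_\pm(z)$ thus has exactly one solution $z_\pm$, and these are the two perturbed levels. Monotonicity gives

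$$
0\le z_+-z_-\le\sigma_+(z_-)-\sigma_-(z_-).
$$

The part of $\Sigma$ that is even in $V_B$ is Hermitian and commutes with $\Theta$, so it is a multiple of the identity. Consequently $z_+-z_-\le2\|\Sigma_{\rm odd}\|$. The odd terms are bounded order by order.

- **First order.** $\|PV_BP\|=u|b_z\mu_\parallel|$.
- **Second order.** One $V_B$ and one $V_r$ change $M$ by $\pm1$, $\pm2$ or $\pm3$. Returning to the doublet requires 0 or $\pm5$, so these terms vanish.
- **Third order.** The bound is
$$
u^3\,\mathbf a^T\mathsf K\mathbf a+uv^2\big[\mathbf f^T\mathsf K\mathbf f+2|\mathbf f|^2\,\mathbf f\!\cdot\!\mathbf a\big]\le2.41u^3+85uv^2 .
$$
- **Fourth order.** The part of $A^2k^2$ that is odd in $u$ is at most $484u^3v+2224uv^3$. The limits on $u$ and $v$, together with $1.81uv\le0.1u^2+8.2v^2$, reduce this to $0.1u^3+12uv^2$.
- **Higher orders.** The majorant $A^2k^3/(1-k)$ has non-negative coefficients, so its odd part is at most $u\,\partial_u$ of itself. This is at most
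$$
\frac{uk^2\,(1.92Ak+22.4A^2)}{(1-k)^2}\le0.13u^3+1.9uv^2 .
$$

Adding these contributions gives

$$
\nu\le2|c_4|\left(u|b_z\mu_\parallel|+2.64u^3+99uv^2\right).
$$

Inserting Eq. (5), $u=1.864\times10^{-3}B/{\rm mG}$ and $v=0.28\rho$ proves Eq. (3).

### Ramsey contrast and leakage

During a time $T$, the Bloch vector of the perturbed doublet turns about some axis by at most $2\pi\nu_{\max}T$. While this angle is below $\pi$, its component along the initial direction is at least $\cos(2\pi\nu_{\max}T)$. The same bound holds for any ensemble average. Since $\arccos(1/e)/2\pi>0.19$, Eq. (4) follows.

Faster noise can be estimated by the golden rule. Isotropic magnetic noise with one-sided spectral density $S_B$ per component causes leakage at the rate

$$
\Gamma=\tfrac12(2\pi\gamma)^2\sum_{n,i}|\langle n|\mu_i|\varphi_{5/2}\rangle|^2\,S_B(f_n),
$$

where $f_n$ is the gap to level $n$. The squared matrix elements sum to 0.0059 for the near levels and 9.8 for the far levels. Keeping each contribution below $10^{-4}$ s⁻¹ requires noise below about 35 µG/√Hz at 47 and 71 Hz, and about 0.9 µG/√Hz near 2 kHz.

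A tilt $\theta$ of the electric field couples the doublet to level $n$ with strength $\theta f_n\langle n|F_y|\varphi_{5/2}\rangle$. The same rate target then requires transverse electric noise below about 2 mV cm⁻¹/√Hz at the gap frequencies. Mains lines and trap frequencies should avoid these resonances.

### The corresponding doublet in ⁴⁰K⁸⁷Rb

The $M=9/2$ block contains only $|m_{\rm Rb},m_{\rm K}\rangle=|3/2,3\rangle$ and $|1/2,4\rangle$. In the upper eigenstate, the weight $p$ of the first of these obeys

$$
1-2p=\frac{\Delta}{\sqrt{\Delta^2+24c_4^2}},\qquad \Delta=\tfrac52|c_4|+s\,(21q_{\rm K}-6q_{\rm Rb}).
$$

As $s$ increases, $p$ falls monotonically from $3/11$. For $g_{\rm Rb}=1.834$, the moment $(g_{\rm Rb}-g_{\rm K})(\frac12+p)+\frac92g_{\rm K}$ vanishes at $p=0.176$.

With $c_4=-2029$ Hz, $(eqQ)_{\rm K}=0.45$ MHz and $(eqQ)_{\rm Rb}=-1.41$ MHz [15], this gives $s_*=4.3\times10^{-3}$. For $B_{\rm rot}=1.114$ GHz and $d\approx0.57$ D [17], the field is about 1.1 kV/cm. The symmetry arguments carry over unchanged, but the constants in Eq. (3) are specific to ²³Na⁴⁰K.
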